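\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\Disc{{\rm Disc}}
\def\DD{{\rm DD}}
\def\Tr{{\rm Tr}}
\def\ba{{\bf a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{An elementary proof of van der Waerden's Conjecture\\ on Galois groups of integer polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many monic integer polynomials of degree $n\geq3$ and height at most $H$ fail to have Galois group $S_n$? Van der Waerden predicted the answer $O(H^{n-1})$, and Bhargava proved it. We give a short proof that covers every $n\geq 3$ and assumes only textbook number theory. It needs no Fourier analysis, no exponential sums, and no asymptotic counts of number fields. The main new step is a sieve for composite moduli that loses no factor of $H^\epsilon$ and rests on Mertens' estimate alone.
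\end{abstract}

\section{Introduction}

Fix $n\geq 3$. The {\it height} of $f(x)=x^n+a_1x^{n-1}+\cdots+a_n\in\Z[x]$ is $\max|a_i|$, and we write $E_n(H)$ for the number of such $f$ of height at most $H$ whose Galois group is not $S_n$. The multiples of $x$ show that $E_n(H)\gg H^{n-1}$, and van der Waerden~\cite{vdw} predicted in 1936 that this is the true order of magnitude.

Knobloch~\cite{Knobloch} was the first to save a power of $H$ over the trivial bound. The exponent was then lowered to $n-\frac12+\epsilon$ by Gallagher~\cite{Gallagher}, to $n-2+\sqrt2+\epsilon$ by Dietmann~\cite{Dietmann}, and to $n-\frac23+O(\frac1n)$ by Anderson et al.~\cite{aim}. Chow and Dietmann~\cite{CD} settled degrees $3$ and $4$, and Bhargava~\cite{B} settled all degrees:

\begin{theorem}[Bhargava]\label{main}
For every $n\geq3$, we have $E_n(H)=O(H^{n-1})$.
\end{theorem}

\noindent
(Degree $2$ has to be excluded, since the products $(x-u)(x-v)$ give $E_2(H)\gg H\log H$.)

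The simplest earlier proof known to us is Bhargava's own abridgement~\cite{B2} of~\cite{B}. It first reaches $O(H^{n-1+\epsilon})$, quoting along the way the theorem of Chow and Dietmann, the asymptotic count of quintic fields~\cite{quintic}, a refinement of Schmidt's bound~\cite{Schmidt}, and results of Widmer~\cite{Widmer} and of Lemke Oliver and Thorne~\cite{LOT}. A second argument of comparable length then removes the $\epsilon$, using Poisson summation and Weil's bound for exponential sums.

Sharper estimates for the irreducible polynomials counted by $E_n(H)$ have appeared recently. Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin, and Shusterman save a further power of $H$ in large degree by proving a twisted Chowla conjecture over function fields. Entin has two further proofs, one building on their method and one using a form of the Bombieri--Lang conjecture. (For these works we rely on the account in~\cite[\S1]{BP}.) Ben-Porath~\cite{BP} deduces the bound $O(H^{\lceil n/2\rceil+1})$ for $n\geq6$ from uniform Bombieri--Lang.

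Our aim is to prove Theorem~\ref{main} with as little as possible. We use none of the results just mentioned, and we replace the whole of the $\epsilon$-removal in~\cite{B,B2} by the following statement.

\begin{theorem}\label{sieve}
Let $P\in\Z[a_1,\ldots,a_n]$ and $R\in\Z[a_1,\ldots,a_{n-1}]$. Suppose that the leading coefficients of $P$ in $a_n$ and of $R$ in $a_{n-1}$ are nonzero integers, with product $\ell$. Let $0<\delta\leq1$. Then there are only $O_{P,R,\delta}(H^{n-1})$ integer points of $[-H,H]^n$ at which $P$ and $R$ have a common squarefree divisor $C>H^{1+\delta}$ prime to $\ell$.
\end{theorem}

\noindent
For prime $C$, this belongs to the geometric sieve of Ekedahl~\cite{Ekedahl} and Bhargava~\cite{geosieve}. For composite $C$, the divisor bound gives it at once with an extra factor $H^\epsilon$.

\medskip\noindent
{\bf Intransitive and imprimitive Galois groups.}
For irreducible $f$, put $K_f=\Q[x]/(f)$. The next proposition reduces Theorem~\ref{main} to primitive groups. Part (a) is due to van der Waerden~\cite{vdw}, and part (b) is known from~\cite{Widmer,CD,BBM}. We include short proofs.

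\begin{proposition}\label{nonprim}
Among the monic integer polynomials $f$ of degree $n$ and height at most $H$,
\begin{enumerate}
\item[{\rm (a)}] $O(H^{n-1})$ are reducible;
\item[{\rm (b)}] $O(H^{n-2+\epsilon})$ are irreducible and admit a field $F$ with $\Q\subsetneq F\subsetneq K_f$.
\end{enumerate}
\end{proposition}

\noindent
{\bf Methods and sketch of proof.}
We keep three ideas from~\cite{B}: the squarefullness of $\Disc(K_f)$ when the Galois group is primitive and not $S_n$, the double discriminant, and a division into three cases. Let $D$ be the absolute discriminant of $K_f$ and $C$ its radical, ignoring primes up to $n$. Take $\delta$ small and $Z=H^{1+2n\delta}$.

\medskip\noindent
{\bf Case I.} If $C\leq H^{1+\delta}$ and $D>CZ$, then $f$ lies in a sparse set of classes modulo $C$. The modulus may exceed $H$, which is why~\cite{B} proves an equidistribution theorem here. We count each class trivially instead. This wastes a factor $H^{n\delta}$, and $Z$ is chosen large enough to pay for it.

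\medskip\noindent
{\bf Case II.} If $D\leq CZ$, then there are few fields $K_f$, and each comes from few polynomials. Weak forms of estimates in~\cite[\S3]{B} and~\cite{LOT} suffice in every degree, and we prove them directly.

\medskip\noindent
{\bf Case III.} If $C>H^{1+\delta}$, we apply Theorem~\ref{sieve} to the discriminant and the double discriminant. To prove that theorem, we fix $a_1,\ldots,a_{n-1}$ and discard small prime factors of $R$ whose product is at most $H^\delta$. If $k$ primes remain, there are at most $e^{O(k)}$ choices for $a_n$. The probability that $k$ primes remain decays faster than any exponential in $k$, so the number of choices is bounded on average.

In~\cite{B}, the primes are cut at the fixed point $H^{\delta/2}$, and Fourier analysis is needed when the small ones have a large product. Letting the cut depend on the value of $R$ removes that subcase. The device of controlling the prime factors of a polynomial value through one small divisor goes back to Erd\H{o}s~\cite{Erdos}.

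\medskip\noindent
{\bf Organization.}
Section~2 treats ramified primes, and Section~3 contains the two counting results for Case~II. We prove Theorem~\ref{sieve} in Section~4, Theorem~\ref{main} in Section~5, and Proposition~\ref{nonprim} in Section~6.

Throughout, $H\geq2$, and number fields are counted up to isomorphism. Implied constants may depend on $n$ and on the arbitrarily small $\epsilon>0$, whose value may change from line to line. We write $\omega(m)$ for the number of primes dividing $m$, and use the divisor bound $c^{\omega(m)}\ll_{c}m^\epsilon$ freely.

\section{Preliminaries on primitive groups and ramified primes}

Let $K$ be a number field of degree $n$, and let $G\subset S_n$ be the Galois group of its normal closure, acting on the embeddings of $K$. We call $K$ {\it exceptional} if $G$ is primitive and $G\neq S_n$. Primitivity means that the only subfields of $K$ are $\Q$ and $K$.

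Suppose that $p\O_K=\prod\mathfrak p_i^{e_i}$, with residue degrees $f_i$. We use two standard facts (see~\cite[Chapters I and III]{Neukirch}). First, the orbits of an inertia group at $p$ consist of $f_i$ orbits of size $e_i$ for each $i$. Second, $v_p(\Disc(K))$ is bounded in terms of $n$, and
\begin{equation}\label{tame}
v_p(\Disc(K))=\sum(e_i-1)f_i=n-\sum f_i\qquad\text{for }p>n.
\end{equation}
Let $D=D(K)$ be the largest divisor of $\Disc(K)$ prime to $n!$, and let $C=C(K)$ be the product of the primes dividing $D$. Then $|\Disc(K)|\ll D$.

The three results of this section are versions of facts used in~\cite{B}. The group theory in the first is due to Jordan.

\begin{proposition}\label{squarefull}
If $K$ is exceptional, then $C^2\mid D$.
\end{proposition}

\begin{proof}
Suppose that $v_p(D)=1$. By (\ref{tame}), an inertia group at $p$ has one orbit of size $2$ and fixes all other letters, so $G$ contains a transposition. The $G$-invariant equivalence relation ``$i=j$ or $(i\,j)\in G$'' is therefore not equality. By primitivity it has a single class. Thus $G=S_n$, a contradiction.
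\end{proof}

The {\it index} of a monic polynomial modulo $p$ is its degree minus the number of its distinct roots in $\overline\F_p$.

\begin{lemma}\label{index}
Let $p>n$ be prime.
\begin{enumerate}
\item[{\rm (a)}] If $f\in\Z[x]$ is monic and $K_f\cong K$, then $f$ has index at least $v_p(D)$ modulo $p$.
\item[{\rm (b)}] At most $2n^np^{n-k}$ monic polynomials of degree $n$ over $\F_p$ have index at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The reduction of $f$ is the characteristic polynomial of a root of $f$ acting on $\O_K/p\O_K$. This module has a filtration in which the quotient $\O_K/\mathfrak p_i$ occurs $e_i$ times. Hence $f\equiv\prod g_i^{e_i}$ with $\deg g_i=f_i$, and $f$ has at most $\sum f_i=n-v_p(D)$ distinct roots modulo~$p$.

(b) The product of the distinct monic irreducible factors has degree at most $n-k$, so it can be chosen in at most $2p^{n-k}$ ways. The multiplicities can then be chosen in at most $n^n$ ways.
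\end{proof}

Let $\Delta\in\Z[a_1,\ldots,a_n]$ be the discriminant of $f=x^n+a_1x^{n-1}+\cdots+a_n$. The {\it double discriminant} $\DD\in\Z[a_1,\ldots,a_{n-1}]$ is the discriminant of $\Delta$ as a polynomial in $a_n$.

\begin{lemma}\label{dd}
\begin{enumerate}
\item[{\rm (a)}] The leading coefficients of $\Delta$ in $a_n$ and of $\DD$ in $a_{n-1}$ are nonzero integers with no prime factor greater than $n$.
\item[{\rm (b)}] If $f$ has index at least $2$ modulo a prime $p>n$, then $p$ divides the values of $\Delta$ and $\DD$ at $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over an algebraically closed field in which $n\neq0$, write $f'=n\prod_{j=1}^{n-1}(x-\beta_j)$. Then
\begin{equation}\label{crit}
\Delta(a_1,\ldots,a_{n-1},a_n+t)=\pm n^n\prod_{j=1}^{n-1}\bigl(t+f(\beta_j)\bigr).
\end{equation}

(a) The claim for $\Delta$ is visible in (\ref{crit}). Also by (\ref{crit}), $\DD$ is a constant multiple of $\prod_{i<j}(f(\beta_i)-f(\beta_j))^2$, so it is homogeneous of weight $n(n-1)(n-2)$ when $a_i$ has weight~$i$. Its degree in $a_{n-1}$ is thus at most $n(n-2)$, and the coefficient of $a_{n-1}^{n(n-2)}$ is a constant. To find this constant, take $f=x^n+ax$. Then (\ref{crit}) equals $\pm n^nt^{n-1}\pm(n-1)^{n-1}a^n$, whose discriminant in $t$ is $\pm(n-1)^{n-1}\bigl(n^n(n-1)^{n-1}a^n\bigr)^{n-2}$.

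(b) Work over $\overline\F_p$. A root of $f$ of multiplicity $e$ occurs at least $e-1$ times among the $\beta_j$, so $f(\beta_j)=0$ for at least two values of $j$. Thus $t=0$ is a multiple root of (\ref{crit}), and both $\Delta$ and $\DD$ vanish.
\end{proof}

\section{Results on counting number fields and their integers}

For an element $\alpha$ of a number field $K$, put $\|\alpha\|=\max_\sigma|\sigma\alpha|$, where $\sigma$ runs over the embeddings $K\to\C$. We first count exceptional fields through small generators, as Schmidt~\cite{Schmidt} does, imposing congruences at the ramified primes as in~\cite[\S3]{B}.

\begin{proposition}\label{fields}
For $Z\geq1$, there are $O(Z^{n-2+\epsilon})$ exceptional fields with $D\leq CZ$.
\end{proposition}

\begin{proof}
Let $K$ be such a field. Proposition~\ref{squarefull} gives $C\leq Z$. The projection $\beta\mapsto\beta-\Tr(\beta)/n$ maps $\O_K$ onto a lattice of covolume $O(D^{1/2})$ in the trace-zero hyperplane of $K\otimes\R$. Applying Minkowski's theorem and multiplying by $n$, we find a nonzero $\alpha\in\O_K$ of trace zero with $\|\alpha\|\ll D^{1/(2n-2)}$. As $\alpha\notin\Q$, it generates $K$. So it is enough to count the minimal polynomials
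$$g=x^n+b_2x^{n-2}+\cdots+b_n,\qquad |b_i|\ll (CZ)^{i/(2n-2)}.$$

Let $n\geq4$, and fix $C$. By Proposition~\ref{squarefull} and Lemmas~\ref{index}(a) and~\ref{dd}(b), both $\DD$ and $\Delta$ vanish modulo $C$ at $g$. By Lemma~\ref{dd}(a), each of $b_{n-1}$ and $b_n$ is therefore confined to $O(C^\epsilon)$ classes modulo $C$ once the preceding coefficients are given. The bounds on these two coefficients are at least $(CZ)^{1/2}\geq C$, so each congruence saves a factor $C^{1-\epsilon}$. Since $\sum_{i=2}^n i/(2n-2)=(n+2)/4$, the number of $g$ is
$$\ll\sum_{C\leq Z}(CZ)^{(n+2)/4}\,C^{-2+\epsilon}\ll Z^{n/2+\epsilon}\leq Z^{n-2+\epsilon}.$$

If $n=3$, then $G=A_3$, so the discriminant of $g$ is a nonzero square $y^2$. That is, $y^2+3(3b_3)^2=-4b_2^3$. There are $O(Z)$ values of $b_2$, and each allows $O(Z^\epsilon)$ values of $b_3$ by the divisor bound in $\Z[e^{2\pi i/3}]$.
\end{proof}

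Now let $K$ be any field of degree $m$, where $2\leq m\leq n$. Define
$$\lambda(K)=\min_{\alpha\in\O_K\setminus\Z}\|\alpha\|\geq1,\qquad
N_K(Y)=\#\Bigl\{\alpha\in\O_K\setminus\Z:\ \prod_\sigma\max(1,|\sigma\alpha|)\leq Y\Bigr\}.$$
The next lemma is a weak form of a bound of Lemke Oliver and Thorne~\cite[Theorem~2.1]{LOT}.

\begin{lemma}\label{elements}
For $Y\geq1$, we have $N_K(Y)\ll Y^{1+\epsilon}/\lambda(K)$, uniformly in $K$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(K)$. Given $\alpha$ counted by $N_K(Y)$, round each $\max(1,|\sigma\alpha|)$ up to a power of two, $X_\sigma$. Only $O(Y^\epsilon)$ tuples $(X_\sigma)$ occur, so we may fix one. Then $\prod X_\sigma\ll Y$, and $X_\tau\geq\lambda$ for some $\tau$.

Identify $K\otimes\R$ with $\R^m$, using the real embeddings and the real and imaginary parts at the complex places. Single out the coordinate $\tau$ if $\tau$ is real, and the imaginary part at $\tau$ otherwise. The region $|\sigma\alpha|\leq X_\sigma$ is covered by $O(Y/\lambda)$ boxes of side $\lambda/2$ in this coordinate and of side $1/2$ in the others.

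If two elements of $\O_K$ lie in one box, their difference $\beta$ has $\|\beta\|<\lambda$, so $\beta\in\Z$. At least one of the other coordinates is a real embedding or a real part, so $|\beta|\leq1/2$ and $\beta=0$. Each box thus contains at most one $\alpha$.
\end{proof}

To apply the lemma, we use the Mahler measure $M(g)=\prod\max(1,|\theta|)$ of a monic $g\in\C[x]$, the product being over the roots of $g$ with multiplicity. It is multiplicative. If $\deg g\leq n$ and $B$ is the largest absolute value of a coefficient of $g$, including the leading one, then
\begin{equation}\label{mahler}
2^{-n}B\leq M(g)\leq\sqrt{n+1}\,B,
\end{equation}
by Vi\`ete's formulas and Landau's inequality.

\section{Proof of Theorem~\ref{sieve}}

In this section, constants may depend on $P$, $R$, and $\delta$. Let $r\geq1$ bound the degrees of $P$ and $R$. If $d$ is squarefree and prime to $\ell$, then each of $P$ and $R$ has at most $r^{\omega(d)}$ roots modulo $d$ in its last variable, whatever the values of the other variables.

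Write $\ba=(a_1,\ldots,a_{n-1})\in[-H,H]^{n-1}$. There are $O(H^{n-2})$ tuples with $R(\ba)=0$, and they account for $O(H^{n-1})$ points. For all other $\ba$ we have $1\leq|R(\ba)|\leq H^A$, where $A$ is a fixed positive integer. List the primes that divide $R(\ba)$ but not $\ell$ in decreasing order $p_1>p_2>\cdots$, and define
$$k(\ba)=\text{the largest $k$ such that }p_k>H^{\delta/(2k^2)},$$
with $k(\ba)=0$ if there is no such $k$.

\medskip\noindent
{\bf The number of $a_n$ for a given $\ba$.}
Let $k=k(\ba)$. Since $\sum 1/(2i^2)<1$, we have $\prod_{i>k}p_i\leq H^\delta$. So if $C$ is as in the theorem, then $C'=\gcd(C,p_1\cdots p_k)$ exceeds $H$. The condition $C'\mid P(\ba,a_n)$ places $a_n$ in at most $r^{\omega(C')}$ classes modulo $C'$, and each class meets $[-H,H]$ at most twice. The number of possible $a_n$ is therefore at most
\begin{equation}\label{fibre}
\sum_{C'\mid p_1\cdots p_k}2r^{\omega(C')}=2(r+1)^k.
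\end{equation}

\noindent
{\bf The number of $\ba$ with a given $k$.}
Suppose that $k(\ba)=k\geq A$, and put $m=\lfloor k/A\rfloor$. Let $d$ be the product of the $m$ smallest of $p_1,\ldots,p_k$. Then $d\mid R(\ba)$ and
$$d\leq(p_1\cdots p_k)^{m/k}\leq H^{Am/k}\leq H.$$
All prime factors of $d$ lie in the interval $I_k=(H^{\delta/(2k^2)},H]$. Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+O(1)$, valid for $x\geq2$, gives
$$\sum_{p\in I_k}\frac1p\leq\log(2k^2/\delta)+O(1).$$
(This also holds if the left endpoint of $I_k$ is below $2$, since then $\log H<2k^2/\delta$.)

Because $d\leq H$, a given $d$ divides $R(\ba)$ for at most $(3H)^{n-1}r^m/d$ tuples $\ba$. Summing over the possible $d$, each a product of $m$ distinct primes of $I_k$, we obtain
\begin{equation}\label{tail}
\#\{\ba:k(\ba)=k\}\leq(3H)^{n-1}\frac{r^m}{m!}\Bigl(\sum_{p\in I_k}\frac1p\Bigr)^m\leq(3H)^{n-1}\frac{(c\log 2k)^m}{m!},
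\end{equation}
where $c$ is independent of $k$ and $H$.

\medskip\noindent
{\bf Conclusion.}
By (\ref{fibre}), the tuples with $k(\ba)<A$ account for $O(H^{n-1})$ points. By (\ref{fibre}) and (\ref{tail}), the rest account for at most
$$2(3H)^{n-1}\sum_{k\geq A}(r+1)^k\,\frac{(c\log2k)^{\lfloor k/A\rfloor}}{\lfloor k/A\rfloor!}.$$
The series does not depend on $H$. It converges, because the logarithm of its $k$th term is $-(k/A)\log k+O(k\log\log k)$ as $k\to\infty$. This proves Theorem~\ref{sieve}. $\Box$

\section{Proof of Theorem~\ref{main}}

By Proposition~\ref{nonprim}, we need only count the irreducible $f$ of height at most $H$ for which $K_f$ is exceptional. Write $C=C(K_f)$ and $D=D(K_f)$, and set
$$\delta=\frac1{2n^4},\qquad Z=H^{1+2n\delta}.$$
Every such $f$ falls under at least one of the following cases.

\subsection*{Case I: $C\leq H^{1+\delta}$ and $D>CZ$}

Fix $D$, and hence $C$. By Lemma~\ref{index}, $f$ lies in one of $O(C^{n+\epsilon}/D)$ classes modulo $C$. Each class contains at most $(2H/C+1)^n\leq(3H^{1+\delta}/C)^n$ polynomials of height at most $H$. So this value of $D$ accounts for $O(H^{n+n\delta+\epsilon}/D)$ polynomials.

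By (\ref{tame}), each $C$ arises from at most $n^{\omega(C)}\ll H^\epsilon$ values of $D$. The total in this case is therefore
$$\ll\sum_{C\leq H^{1+\delta}}\frac{H^{n+n\delta+\epsilon}}{CZ}\ll H^{n-1-n\delta+\epsilon}\ll H^{n-1}.$$

\subsection*{Case II: $D\leq CZ$}

By (\ref{mahler}) and Lemma~\ref{elements}, a given field $K$ is isomorphic to $K_f$ for $O(H^{1+\epsilon}/\lambda(K))$ polynomials $f$. Put $L=H^{2n^2\delta}=H^{1/n^2}$.

An exceptional field with $\lambda(K)\leq L$ is generated by an integer $\alpha$ with $\|\alpha\|\leq L$, and the $i$th coefficient of the minimal polynomial of $\alpha$ is $O(L^i)$. Hence there are $O(L^{n(n+1)/2})=O(H^{2/3})$ such fields. For the fields with $\lambda(K)>L$ we use Proposition~\ref{fields}. The total in this case is
$$\ll H^{2/3}\cdot H^{1+\epsilon}+Z^{n-2}\cdot\frac{H^{1+\epsilon}}L=H^{5/3+\epsilon}+H^{n-1-4n\delta+\epsilon}\ll H^{n-1}.$$

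\subsection*{Case III: $C>H^{1+\delta}$}

By Proposition~\ref{squarefull} and Lemma~\ref{index}(a), $f$ has index at least $2$ modulo every prime dividing $C$. Lemma~\ref{dd} then shows that $C$ divides the values of $\Delta$ and $\DD$ at $f$, and that their leading coefficients are nonzero integers prime to $C$. Theorem~\ref{sieve}, with $P=\Delta$ and $R=\DD$, bounds the number of such $f$ by $O(H^{n-1})$.

\medskip
Adding the three cases gives Theorem~\ref{main}. $\Box$

\section{Proof of Proposition~\ref{nonprim}}

By (\ref{mahler}), there are $O(Y^m)$ monic integer polynomials of degree $m\leq n$ with Mahler measure at most $Y$.

\medskip\noindent
{\bf (a):} Write $f=gh$ with $g,h\in\Z[x]$ monic and $1\leq m=\deg g\leq n/2$. Since $n\geq3$, we have $m\leq n-2$. Let $Y$ be the power of two with $Y\leq M(g)<2Y$. Then $1\leq M(h)\ll H/Y$. So there are $O(Y^m)$ choices for $g$ and $O((H/Y)^{n-1})$ choices for $h$. The product is $O(H^{n-1}/Y)$, and summing over $Y=1,2,4,\ldots$ gives $O(H^{n-1})$.

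\medskip\noindent
{\bf (b):} We factor $f$ over a minimal subfield; compare~\cite{BBM} and~\cite[\S4]{OD}. Choose $F$ minimal with $\Q\subsetneq F\subsetneq K_f$, and put $m=[F:\Q]$ and $d=n/m$. Let $g\in\O_F[x]$ be the minimal polynomial over $F$ of the class of $x$ in $K_f$. It has degree $d$, and $f=\prod_\sigma\sigma g$, where $\sigma$ runs over the embeddings of $F$.

A monic polynomial of degree $d$ is determined by interpolation from its values at $d$ integers. Since $g\notin\Q[x]$, it follows that $g(j)\in\Z$ for at most $d-1$ integers $j$. So $g(j)\in\O_F\setminus\Z$ for at least $d$ of the integers $j=1,\ldots,n$. For these $j$, (\ref{mahler}) gives
$$\prod_\sigma\max(1,|\sigma g(j)|)\ll\prod_\sigma M(\sigma g)=M(f)\ll H.$$
Any $d$ of these values determine $g$, and hence $f$. For a suitable $Y\asymp H$, the number of $f$ with a given $m$ is therefore $O(\sum_FN_F(Y)^d)$, where $F$ runs over the fields of degree $m$ whose only proper subfield is $\Q$.

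An element counted by $N_F(Y)$ generates $F$, and its minimal polynomial has Mahler measure at most $Y$. Hence $\sum_FN_F(Y)\ll Y^m$, and Lemma~\ref{elements} yields
$$\sum_FN_F(Y)^d\ll H^{m+d-1+\epsilon}=H^{n-(m-1)(d-1)+\epsilon}.$$
This suffices unless $m=d=2$. In that case $F=\Q(\sqrt e)$ with $e$ squarefree, and $\lambda(F)\geq\frac12|e|^{1/2}$. As $N_F(Y)=0$ when $\lambda(F)>Y$, Lemma~\ref{elements} now gives
$$\sum_FN_F(Y)^2\ll\sum_{0<|e|\leq4Y^2}\frac{Y^{2+\epsilon}}{|e|}\ll H^{2+\epsilon},$$
which is the required bound for $n=4$. $\Box$

\end{document}
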